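\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{example}[equation]{Example}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ot}{\otimes}
\newcommand{\ga}{\alpha}
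\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\proof}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\hfill $\Box$\bigskip}

\title{Toda systems on arbitrary coadjoint orbits\\ for Takiff algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract:} We prove that the Toda system of a Takiff algebra $\fg_N$ is Liouville integrable, with rational first integrals, on every coadjoint orbit. This holds for all split simple Lie algebras $\fg$ and all $N\geq 0$, in the symmetric, Kostant, and $r$-matrix forms of the system. The case $N=0$ extends the theorems of Deift--Li--Nanda--Tomei and Gekhtman--Shapiro from generic orbits to all orbits. The integrals can be chosen without poles when the stabilizer of a point has unipotent identity component. The proof shows that Poisson-commutative algebras of maximal size survive hamiltonian reduction by split solvable groups. The same argument gives a polynomial integrable system on every Slodowy slice.
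\end{small}

\section{Introduction}

The open Toda lattice \cite{toda} is an isospectral flow on tridiagonal matrices, and there are just enough eigenvalues to make it completely integrable. Its phase space is a small coadjoint orbit of a Borel subgroup, and the same hamiltonian defines a flow on every other orbit \cite{kostant,symes,GW}. On larger orbits, the eigenvalues no longer suffice. Deift, Li, Nanda, and Tomei \cite{DLNT} found the missing integrals, which are rational functions of the Lax matrix, for generic orbits in type $A$. Other forms of the generic flow were treated in \cite{DLT,EFS}, and Gekhtman and Shapiro \cite{GS} proved integrability on generic orbits of all simple Lie algebras. Their introduction raises the question of Liouville integrability on each of the orbits, and to our knowledge this has remained open. Related work concerns solutions on banded matrices \cite{KX}, linearizing coordinates on isospectral manifolds \cite{MT}, and superintegrability of Poisson--Lie analogues \cite{RS}.

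Lau \cite{lau} introduced Toda systems for the Takiff algebras $\fg_N=\fg\ot K[u]/\langle u^{N+1}\rangle$, where $\fg$ is a split simple Lie algebra over $K=\mathbb{R}$ or $\mathbb{C}$. He proved their integrability on one coadjoint orbit, the analogue of the space of Jacobi matrices. That orbit has dimension $2(N+1)\,\mathrm{rank}\,\fg$, and the invariant polynomials of $\fg_N$ provide all of the integrals.

In this paper, we remove the restriction on the orbit. For every $\fg$, every $N\geq0$, and every coadjoint orbit $\cO$, the Toda hamiltonians belong to a Poisson-commutative field of rational functions on $\cO$ of transcendence degree $\frac12\dim\cO$ (Theorem \ref{main}). The result applies to the $r$-matrix bracket of \cite{lau}, as well as to the symmetric and Kostant forms of the flow. Taking $N=0$ answers the question above, with integrals that are rational as in \cite{DLNT,GS}.

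In general, the integrals are defined on a dense open subset of $\cO$ that is invariant under the flows. We show that they can be chosen regular on all of $\cO$ when the stabilizer of a point has unipotent identity component, as it does for the orbit in \cite{lau}. We do not know whether poles can be avoided on every orbit, and we do not address quantization.

No classification of orbits is needed. Each orbit is a hamiltonian reduction of the cotangent bundle of a solvable group $S$, and on this bundle the argument shift method of Mishchenko and Fomenko \cite{MF} supplies enough commuting functions. These functions are not invariant under $S$, so they do not descend to the orbit. In Section 3, we degenerate the algebra that they generate until it is stable under $S$. We then reduce by one dimension of a subgroup at a time, losing at most one function at each step (Theorem \ref{reduction}). Section 4 applies this to Toda systems, and the final section applies it to Slodowy slices.

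Several ingredients have precedents. Limits of argument shift algebras were studied by Vinberg and Shuvalov \cite{vinberg,shuvalov}, and our degeneration imitates the proof of Borel's fixed point theorem. Replacing integrals by their leading terms is the idea of Ziglin's lemma \cite{ziglin}, and adjoining components of moment maps along a chain of subgroups goes back to Thimm \cite{thimm}. The description of Toda systems by reduction is classical; see \cite{STS}. For compact groups and smooth, possibly noncommuting integrals, the behaviour of integrability under reduction was studied by Zung \cite{zung}.

\section{Takiff algebras}

Let $\fg=\fn^-\oplus\fh\oplus\fn^+$ be a split simple Lie algebra of rank $s$ over $K=\mathbb{R}$ or $\mathbb{C}$, with Borel subalgebras $\fb^\pm=\fh\oplus\fn^\pm$, simple roots $\Delta$, and a nondegenerate invariant form $(-,-)$. Fix a Chevalley involution $\sigma$ acting by $-1$ on $\fh$, root vectors $e_\ga$ for the positive roots, and $f_\ga=-\sigma(e_\ga)$. For any subspace $\fa\subseteq\fg$, we write $\fa_N=\fa\ot K[u]/\langle u^{N+1}\rangle$. The adjoint group of $\fg$ and its Borel subgroups, with coefficients in $K[u]/\langle u^{N+1}\rangle$, give connected algebraic groups $G_N$ and $B_N^\pm$ over $K$, with Lie algebras $\fg_N$ and $\fb_N^\pm$.

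Extend $(-,-)$ bilinearly over $K[u]/\langle u^{N+1}\rangle$, and let $(x|y)_N$ be the coefficient of $u^N$ in $(x,y)$. This form is nondegenerate and invariant. It identifies $\fg_N$ with $\fg_N^*$, so the polynomial ring $K[\fg_N]$ carries a Lie--Poisson bracket. We call a subalgebra or subfield of a Poisson algebra {\em involutive} if the bracket vanishes on it. Transcendence degrees are taken over $K$ unless another field is indicated.

A polynomial $f\in K[\fg]$ can be evaluated at $x\in\fg_N$, and we define $f^{(k)}\in K[\fg_N]$ by
$$f(x)=\sum_{k=0}^Nf^{(k)}(x)u^k.$$
Let $\cI_N$ be the algebra generated by the functions $f^{(k)}$, for $f\in K[\fg]^\fg$ and $0\leq k\leq N$. Its elements are $G_N$-invariant, and we call them the {\em Toda hamiltonians}. They include $H(x)=\frac12(x|x)_N$ and the block traces $\tr_k(x^\ell)$ of \cite{lau}.

Let $f_1,\ldots,f_s$ be free homogeneous generators of $K[\fg]^\fg$, and let $a\in\fh$ be regular. By the theorem of Mishchenko and Fomenko \cite{MF}, the directional derivatives $\partial_a^jf_i$, for $0\leq j<\deg f_i$, Poisson commute and are algebraically independent. There are $b=\frac12(\dim\fg+s)=\dim\fb^+$ of them, and we denote them by $\varphi_1,\ldots,\varphi_b$. The following passage to Takiff algebras is standard; compare \cite{RT}.

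\begin{lemma}\label{shift}
The $(N+1)b$ functions $\varphi_j^{(k)}$ generate an involutive subalgebra $\cA_N\subset K[\fg_N]$ containing $\cI_N$. Their differentials are linearly independent at every point of $\fg\subseteq\fg_N$ where those of $\varphi_1,\ldots,\varphi_b$ are linearly independent.
\end{lemma}

\proof The function $f^{(k)}(x)$ is the coefficient of $u^N$ in $u^{N-k}f(x)$, so its gradient relative to $(-|-)_N$ is $u^{N-k}\nabla f(x)$. This proves the last statement. It also shows that $\{\varphi_i^{(k)},\varphi_j^{(\ell)}\}(x)$ is the coefficient of $u^N$ in $u^{2N-k-\ell}\{\varphi_i,\varphi_j\}(x)=0$. Finally, $\cI_N$ is generated by the functions $f_i^{(k)}$, which are among the $\varphi_j^{(k)}$.\qed

\section{Reduction by solvable groups}

All groups, varieties, and maps are defined over $K$. When $K=\mathbb{R}$, stability and invariance under an algebraic group are understood after extension of scalars to $\mathbb{C}$.

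A {\em split solvable group} is a connected algebraic group $S$ of upper triangular matrices. We use the following facts from \cite[\S\S7, 10, 15]{borel}. The group $S$ is the semidirect product of a split torus and a unipotent radical, whose Lie algebra will be denoted by $\fv$. The identity component of a closed subgroup of $S$ is again split solvable. The Lie algebra $\fs$ of $S$ has a complete flag
\begin{equation}\label{flag}
0=\fs_0\subset\fs_1\subset\cdots\subset\fs_{\dim S}=\fs
\end{equation}
of $S$-stable algebraic ideals passing through $\fv$. Each $\fs_i$ is spanned by $\fs_{i-1}$ and the generator of an additive or multiplicative one-parameter subgroup.

Throughout this section, $\cR$ is a finitely generated Poisson algebra without zero divisors, on which $S$ acts rationally by Poisson automorphisms.

\subsection{Stable subalgebras}

\begin{proposition}\label{stable}
Let $A\subseteq\cR$ be an involutive subalgebra. Then there is an $S$-stable involutive subalgebra $A'\subseteq\cR$ such that $\trdeg A'\geq\trdeg A$ and $A\cap\cR^S\subseteq A'$.
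\end{proposition}

\proof Since $S$ is connected, it is enough to obtain stability under $\fs$. By induction along (\ref{flag}), we may assume that $A$ is $\fs_{i-1}$-stable and look for an $\fs_i$-stable algebra $A'$. Write $\fs_i=\fs_{i-1}\oplus Kx$, where $x$ generates a one-parameter subgroup $\lambda$.

Extend the bracket and the action of $\fs$ linearly over $K(t)$ to $(\Frac\cR)(t)$. The action of $\lambda(t)$ is a Poisson automorphism of $\cR[t,t^{-1}]$ fixing $t$. The field $F$ generated by $t$ and $\lambda(t)A$ is thus involutive, with $\trdeg F=\trdeg A+1$. Put $z=t^{-1}$, and note that $F=\Frac(F\cap\cR[z])$. We define $A'$ to be the image of $F\cap\cR[z]$ in $\cR[z]/\langle z\rangle=\cR$. This algebra is involutive and contains $A\cap\cR^S$. By Lemma \ref{residue}, $\trdeg A'\geq\trdeg A$.

For $y\in\fs_{i-1}$ and $a\in A$, we have
$$y\cdot\lambda(t)a=\lambda(t)\big((\Ad\lambda(t)^{-1}y)\cdot a\big)\in F,$$
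since $\fs_{i-1}$ is $S$-stable and preserves $A$. The derivation $y$ therefore preserves $F\cap\cR[z]$, and hence also $A'$.

Let $\delta=\frac{d}{dt}=-z^2\frac{d}{dz}$ if $\lambda$ is additive, and let $\delta=t\frac{d}{dt}=-z\frac{d}{dz}$ if $\lambda$ is multiplicative. In either case, the derivation $x-\delta$ annihilates $\lambda(t)A$ and preserves $K(t)$, so it preserves $F$. As $\delta$ maps $\cR[z]$ into $z\cR[z]$, the derivation $x-\delta$ also preserves $\cR[z]$ and induces $x$ on the quotient $\cR$. Thus $A'$ is stable under $x$.\qed

\subsection{Hamiltonian reduction}

Now suppose that the action is hamiltonian. That is, there is an $S$-equivariant linear map $\fs\rightarrow\cR$, $x\mapsto\mu_x$, such that $x\cdot a=\{\mu_x,a\}$ for all $a\in\cR$. Let $P\subseteq S$ be a closed subgroup of dimension $m$, not necessarily connected, with Lie algebra $\fp$. Let $\chi\in\fp^*$ be $P$-invariant, and put $z_x=\mu_x-\chi(x)$ for $x\in\fp$. Then
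\begin{equation}\label{equivariance}
h\cdot z_x=z_{\Ad(h)x}\quad\hbox{and}\quad y\cdot z_x=z_{[y,x]},\quad\hbox{for all }h\in P\hbox{ and }x,y\in\fp.
\end{equation}
We make the following assumption.
\begin{enumerate}
\item[$(*)$] For a basis $x_1,\ldots,x_m$ of $\fp$, the algebra $\cR$ is a polynomial ring in $\mu_{x_1},\ldots,\mu_{x_m}$ over a subalgebra which remains a domain over $\mathbb{C}$.
\end{enumerate}

For a $P$-stable ideal $\fa\subseteq\fp$, the ideal $I_\fa=\langle z_x:x\in\fa\rangle$ of $\cR$ is then prime and $P$-stable. Let $\cR_\fa=\cR/I_\fa$ and $E_\fa=\Frac\cR_\fa$. The field of invariants $E_\fa^{\,\fa}$ has the usual reduced Poisson bracket: lift two elements to the localization of $\cR$ at $I_\fa$, take their bracket, and reduce modulo $I_\fa$. The lifts do not matter, since the bracket of any $z_x$, $x\in\fa$, with a lift of an invariant vanishes modulo $I_\fa$.

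Two consequences of this definition will be used below. If $x\in\fp$, then $z_x$ defines an element of $E_\fa^{\,\fa}$ by (\ref{equivariance}), and $\{z_x,a\}=x\cdot a$ for all $a\in E_\fa^{\,\fa}$. If $\fa'=\fa\oplus Kx$ is also $P$-stable, then reduction modulo $z_x$ preserves brackets between those $\fa'$-invariant elements of $E_\fa$ that have no pole along $z_x=0$.

\begin{theorem}\label{reduction}
Assume $(*)$, and let $A\subseteq\cR$ be an involutive subalgebra of transcendence degree $n$.
\begin{enumerate}
\item[{\rm(i)}] The field $E_\fp^{\,P}$ has an involutive subfield of transcendence degree at least $n-m$ which contains the image of $A\cap\cR^S$.
\item[{\rm(ii)}] If the identity component $P^\circ$ is unipotent, then $\cR_\fp^{\,P}$ has an involutive subalgebra with the same two properties.
\end{enumerate}
\end{theorem}

\proof By Proposition \ref{stable}, we may assume that $A$ is $S$-stable. Let $\fu=\fp\cap\fv$ and $\ell=\dim\fu$, and let $D$ be a split maximal torus of $P^\circ$. Choose a basis $x_1,\ldots,x_\ell$ of $\fu$ adapted to the intersections of $\fu$ with the flag (\ref{flag}), and a basis $x_{\ell+1},\ldots,x_m$ of the Lie algebra of $D$. Since $P$ acts trivially on $\fp/\fu$, each subspace $\fp_i=\mathrm{Span}\{x_1,\ldots,x_i\}$ is a $P$-stable ideal. We abbreviate $z_{x_i}$, $\cR_{\fp_i}$, and $E_{\fp_i}$ to $z_i$, $\cR_i$, and $E_i$. By $(*)$ and (\ref{equivariance}), the image of $z_{i+1}$ in $\cR_i$ is a prime element and a $P$-eigenvector.

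We will construct $P$-stable involutive subfields $F_i\subseteq E_i^{\,\fp_i}$ that contain the image of $A\cap\cR^S$ and satisfy $\trdeg F_i\geq n-i$. For $i\leq\ell$, they will also satisfy
\begin{equation}\label{polynomial}
F_i=\Frac A_i,\quad\hbox{where }A_i=F_i\cap\cR_i.
\end{equation}
We begin with $F_0=\Frac A$.

\medskip\noindent{\em Unipotent steps.} Suppose that $i<\ell$ and that $F_i$ has been constructed. Put $z=z_{i+1}$. The derivation $\partial=\{z,-\}$ of $E_i^{\,\fp_i}$ is the action of $x_{i+1}$, so it preserves $A_i$ and is locally nilpotent there. Its kernel $C=A_i^{\fp_{i+1}}$ in $A_i$ is $P$-stable. The algebra $C[z]$ is then $P$-stable and involutive, and it consists of $\fp_{i+1}$-invariants. We claim that
\begin{equation}\label{exchange}
\trdeg C[z]\geq\trdeg A_i.
\end{equation}
This is clear if $C=A_i$. Otherwise, there exists $a\in A_i$ with $c=\partial a\neq0$ and $\partial c=0$. Since $\partial(a/c)=1$, induction on the order of nilpotence gives $A_i[c^{-1}]=C[c^{-1}][a]$. Hence $\trdeg C\geq\trdeg A_i-1$. The derivation $\{-,a\}$ annihilates $C$, because $A_i$ is involutive, but it sends $z$ to $c\neq0$. Thus $z$ is transcendental over $C$, and (\ref{exchange}) follows.

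Let $F_{i+1}\subseteq E_{i+1}$ be the residue field of $\Frac C[z]$ at $z$, as defined in the Appendix. It is $P$-stable and involutive, consists of $\fp_{i+1}$-invariants, and contains the image of $A\cap\cR^S$. By Lemma \ref{residue} and (\ref{exchange}), it has transcendence degree at least $n-i-1$ and satisfies (\ref{polynomial}).

\medskip\noindent{\em Torus steps.} The algebra $A_\ell$ is spanned by weight vectors for $D$. Choose nonzero weight vectors $a_1,\ldots,a_r\in A_\ell$ whose weights $\gamma_1,\ldots,\gamma_r$ form a basis for the $\mathbb{Q}$-span of the weights of $A_\ell$. Let $F'=F_\ell^{\,\fp}$. Every weight vector in $A_\ell$ has a positive power which is the product of an element of $F'$ and a Laurent monomial in $a_1,\ldots,a_r$. Therefore
$$\trdeg F'\geq\trdeg F_\ell-r.$$
The derivations $\{-,a_k\}$ of $E_\ell^{\,\fu}$ annihilate $F'$, and the matrix with entries
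$$\{z_j,a_k\}=\gamma_k(x_j)\,a_k,\qquad \ell<j\leq m,\quad 1\leq k\leq r,$$
has rank $r$. At least $r$ of the elements $z_{\ell+1},\ldots,z_m$ are thus algebraically independent over $F'$. It follows that the field
$$F''=F'(z_{\ell+1},\ldots,z_m)$$
has transcendence degree at least $\trdeg F_\ell\geq n-\ell$. This field is $P$-stable and consists of $\fp$-invariants, by (\ref{equivariance}). It is involutive, since $\{z_j,-\}$ acts as $x_j$. Starting from $F''$ and taking residue fields successively at $z_{\ell+1},\ldots,z_m$, we obtain the required fields $F_{\ell+1},\ldots,F_m$, by Lemma \ref{residue}.

\medskip
The group $P$ acts on $F_m\subseteq E_\fp^{\,\fp}$ through its finite quotient $P/P^\circ$. The subfield $F_m^{\,P}$ therefore has the same transcendence degree as $F_m$, which proves (i). If $P^\circ$ is unipotent, then $m=\ell$ and $F_m=\Frac A_m$. As $A_m$ is integral over $A_m^{\,P}$, the latter algebra satisfies (ii).\qed

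\section{Takiff Toda systems and integrability}

\subsection{Lax matrices}

We use the Adler--Kostant--Symes description of Toda systems. Let $Q$ be an algebraic group whose Lie algebra $\fq=\fk\oplus\fs$ is a vector space direct sum of two subalgebras, where $\fs$ is the Lie algebra of a split solvable subgroup $S\subseteq Q$. Let $\epsilon\in\fq^*$ vanish on $\fs$ and on $[\fk,\fk]$. Restriction to $\fs$ identifies the space of {\em Lax matrices} $\cL=\epsilon+\fk^\perp$ with $\fs^*$, and we write $L(\eta)\in\cL$ for the element corresponding to $\eta\in\fs^*$. In this way, $\cL$ becomes a Poisson manifold, foliated by the coadjoint orbits of $S$. Every $L\in\cL$ satisfies
\begin{equation}\label{character}
\langle L,[\fk,\fk]\rangle=0.
\end{equation}

The three forms of the Takiff Toda system correspond to the following choices.
\begin{enumerate}
\item[(a)] {\em Symmetric form.} Take $Q=G_N$, $S=B_N^+$, $\fk=\fg_N^\sigma$, and $\epsilon=0$. Then $\cL=\{L\in\fg_N:\sigma(L)=-L\}$.
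\item[(b)] {\em Kostant form.} Take $Q=G_N$, $S=B_N^+$, $\fk=\fn_N^-$, and $\epsilon=\sum_{\ga\in\Delta}e_\ga$. Then $\cL=\epsilon+\fb_N^-$.
\item[(c)] {\em $r$-matrix form.} Take $Q=G_N\times G_N$, and identify $\fq$ with $\fq^*$ using the difference of the forms $(-|-)_N$ on the two summands. Let $\fk$ be the diagonal, let $\epsilon=0$, and let $S\subset B_N^+\times B_N^-$ consist of the pairs with mutually inverse Cartan components. Then $\cL=\{(L,L):L\in\fg_N\}$, which we identify with $\fg_N$.
\end{enumerate}

Case (c) is the setting of \cite{lau}. Indeed, let $R$ act by $\pm\frac12$ on $\fn_N^\pm$ and by $0$ on $\fh_N$. The map $x\mapsto(Rx+\frac12x,Rx-\frac12x)$ is an isomorphism from the Lie algebra $\fg_N^R$, with bracket $[Rx,y]+[x,Ry]$, onto $\fs$. The pairing of $(L,L)$ with the image of $x$ is $(L|x)_N$.

In all three cases, $\cL$ is an affine subspace of $\fg_N$, and the Toda hamiltonians $\cI_N$ restrict to polynomial functions on $\cL\cong\fs^*$. The Toda flow is generated by $H=\frac12(L|L)_N$.

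\subsection{Poisson structure on the cotangent bundle}

Let $\cR=K[S]\ot K[\fs^*]$ be the coordinate ring of $T^*S=S\times\fs^*$. Its canonical Poisson bracket is given by
$$\{\psi,\psi'\}=0,\qquad\{w,\psi\}(g)=\tfrac{d}{dt}\big|_{t=0}\psi(e^{tw}g),\qquad\{w,w'\}=-[w,w'],$$
for $\psi,\psi'\in K[S]$ and $w,w'\in\fs\subset K[\fs^*]$. The group $S$ acts by $h\cdot(g,\eta)=(gh^{-1},\eta)$. Its algebra of invariants is $\cR^S=K[\fs^*]$, with the negative of the Lie--Poisson bracket. Define a map $\mu:T^*S\rightarrow\fq^*$ by its components
$$\mu_y(g,\eta)=\langle L(\eta),\Ad(g)y\rangle,\qquad y\in\fq.$$

\begin{proposition}\label{cotangent}\
\begin{enumerate}
\item[{\rm(i)}] The map $\mu$ is Poisson, and its components $\mu_x$, for $x\in\fs$, make the action of $S$ on $\cR$ hamiltonian.
\item[{\rm(ii)}] In each of the cases {\rm(a)}, {\rm(b)}, and {\rm(c)}, the algebra $\cR$ has an involutive subalgebra $A$ of transcendence degree $\dim S$ such that $A\cap\cR^S$ contains the Toda hamiltonians.
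\end{enumerate}
\end{proposition}

\proof (i) Let $v=\Ad(g)y$, $v'=\Ad(g)y'$, and $L=L(\eta)$. Subscripts will denote components in $\fq=\fk\oplus\fs$. The Leibniz rule gives
\begin{align*}
\{\mu_y,\mu_{y'}\}(g,\eta)&=\big\langle L,\,-[v_\fs,v'_\fs]+[v_\fs,v']+[v,v'_\fs]\big\rangle\\
&=\big\langle L,\,[v,v']-[v_\fk,v'_\fk]\big\rangle,
\end{align*}
and this equals $\mu_{[y,y']}(g,\eta)$ by (\ref{character}). For $x\in\fs$, we have $\mu_x(g,\eta)=\langle\eta,\Ad(g)x\rangle$. The same rule gives $\{\mu_x,w\}=0$ and $\{\mu_x,\psi\}(g,\eta)=\frac{d}{dt}\big|_{t=0}\psi(ge^{tx})$, so $\{\mu_x,-\}$ is the action of $x$. Equivariance is immediate from the formula for $\mu_x$.

\medskip\noindent
(ii) Let $A=\mu^*\cA_N$ in cases (a) and (b), and let $A=\mu^*(\cA_N\ot\cA_N)$ in case (c). This algebra is involutive by (i) and Lemma \ref{shift}. If $f$ is $Q$-invariant, then $\mu^*f(g,\eta)=f(L(\eta))$, so $A\cap\cR^S$ contains the Toda hamiltonians. Since $T^*S$ is symplectic, $\trdeg A\leq\dim S$.

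For the reverse inequality, let $L=L(\eta)$. The image of $d\mu$ at $(1,\eta)$ is the sum of $\fk^\perp$ and $\{L\circ\ad x:x\in\fs\}$. Its annihilator consists of those $y\in\fk$ with $\langle L,[\fs,y]\rangle=0$. By (\ref{character}), this annihilator is $\fk\cap\fq_L$, where $\fq_L$ is the stabilizer of $L$ in $\fq$.

In case (a), take a regular element $L\in\fh$, so that $\fq_L=\fh_N$. In case (b), take $L=\epsilon$, so that $\fq_L\subseteq\fn_N^+$. In both cases, $\fk\cap\fq_L=0$. The map $\mu$ is therefore dominant, and $\trdeg A=(N+1)b=\dim S$.

In case (c), choose a regular element $L\in\fg$ at which the differentials $d\varphi_j$ are linearly independent. By Lemma \ref{shift}, the $2(N+1)b$ generators of $\cA_N\ot\cA_N$ have independent differentials at $(L,L)$. Pullback of covectors along $\mu$ has kernel $\fk\cap\fq_{(L,L)}$, which is of dimension $(N+1)s$. Hence
$$\trdeg A\geq(N+1)(2b-s)=\dim\fg_N=\dim S,$$
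as required.\qed

\subsection{Integrable systems}

Let $\xi\in\fs^*$, with stabilizer $S_\xi$ and algebraic orbit $\cO=S\cdot\xi$ of dimension $2d$. When $K=\mathbb{R}$, the orbit of $\xi$ under a connected Lie group with Lie algebra $\fs$ is a connected component of $\cO(\mathbb{R})$. It is Zariski dense in $\cO$, so the results below apply to it as well. We first present $\cO$ as a reduction of $T^*S$, using Vergne's polarization.

\begin{lemma}\label{polarization}
There is a closed subgroup $P$ of dimension $\dim S-d$, with $S_\xi\subseteq P\subseteq S$, such that $\chi=\xi|_\fp$ is $P$-invariant and $P\cdot\xi$ is open in $\xi+\fp^\perp$. If $S_\xi^\circ$ is unipotent, then $P^\circ$ can be taken to be unipotent.
\end{lemma}

\proof For the flag (\ref{flag}), let
$$\fs_i(\xi)=\{x\in\fs_i:\langle\xi,[x,\fs_i]\rangle=0\}\quad\hbox{and}\quad\fp=\sum_i\fs_i(\xi).$$
By Vergne's theorem \cite[1.12.10]{dixmier}, $\fp$ is a subalgebra and a maximal isotropic subspace for the form $\langle\xi,[-,-]\rangle$. In particular, it has dimension $\dim S-d$. Each $\fs_i(\xi)$ is the Lie algebra of a stabilizer in an algebraic subgroup. Being generated by algebraic subalgebras, $\fp$ is the Lie algebra of a connected closed subgroup $P_1$.

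The group $S_\xi$ preserves each $\fs_i(\xi)$, so it normalizes $P_1$. Its Lie algebra is the last summand of $\fp$. Thus $P=S_\xi P_1$ is a closed subgroup with identity component $P_1$. Both $S_\xi$ and $P_1$ fix $\chi$, so $P\cdot\xi\subseteq\xi+\fp^\perp$. These two varieties have the same dimension $d$, so the orbit is open.

Suppose that $S_\xi^\circ$ is unipotent. We show that $\fs_i(\xi)\subseteq\fv$ for every $i$, and for this we may assume that $\fs_i\supset\fv$. Let $x\in\fs_i(\xi)$ be semisimple. Then
$$[x,\fs]=[x,[x,\fs]]\subseteq[x,\fv]\subseteq[x,\fs_i],$$
so $x$ stabilizes $\xi$, and hence $x=0$. As $\fs_i(\xi)$ is closed under Jordan decomposition, all of its elements are nilpotent and lie in $\fv$.\qed

\begin{theorem}\label{main}
Let $\fg$ be any split simple Lie algebra over $\mathbb{R}$ or $\mathbb{C}$, and let $N\geq0$. Let $\cO=S\cdot\xi$ be any coadjoint orbit in any of the phase spaces {\rm(a)}, {\rm(b)}, or {\rm(c)}, and write $\dim\cO=2d$.
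\begin{enumerate}
\item[{\rm(i)}] The field $K(\cO)$ has an involutive subfield of transcendence degree $d$ containing the restrictions of all Toda hamiltonians. In particular, there are $d$ independent rational functions $J_1,\ldots,J_d$ on $\cO$ which Poisson commute with each other and with every element of $\cI_N$.
\item[{\rm(ii)}] The complement of the poles of $J_1,\ldots,J_d$ is dense, open, and invariant under the flows of all Toda hamiltonians. These flows are thus Liouville integrable on it.
\item[{\rm(iii)}] If $S_\xi^\circ$ is unipotent, then $J_1,\ldots,J_d$ can be chosen regular on all of $\cO$.
\end{enumerate}
\end{theorem}

\proof Let $P$ and $\chi$ be as in Lemma \ref{polarization}. We use the coordinates $g$ and $\zeta=\eta\circ\Ad(g)$ on $T^*S$. In these coordinates,
$$\mu_x(g,\zeta)=\langle\zeta,x\rangle,\qquad h\cdot(g,\zeta)=(gh^{-1},h\cdot\zeta),\qquad\eta=g\cdot\zeta,$$
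for $x\in\fs$ and $h\in S$, where $S$ acts on $\fs^*$ by the coadjoint action. Assumption $(*)$ therefore holds, and $\cR_\fp$ is the coordinate ring of
$$Y=S\times(\xi+\fp^\perp).$$

The $P$-translates of $S\times\{\xi\}$ cover the dense open subset $S\times(P\cdot\xi)$ of $Y$. A $P$-invariant rational function on $Y$ can thus be restricted to $S\times\{\xi\}$, and it is determined by this restriction. Since $S_\xi\subseteq P$, the restriction is invariant under right translation by $S_\xi$. We obtain an embedding
$$\iota:\ E_\fp^{\,P}=K(Y)^P\longrightarrow K(S/S_\xi)=K(\cO),$$
which sends $\cR_\fp^{\,P}$ into the ring of regular functions on $\cO$. On the image of $\cR^S=K[\fs^*]$, the map $\iota$ is just restriction of polynomials to $\cO$. These restrictions generate $K(\cO)$, so $\iota$ is an isomorphism. It takes the reduced bracket to the negative of the Kirillov--Kostant bracket, since it does so on these generators.

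Now apply Theorem \ref{reduction}(i) to the algebra $A$ of Proposition \ref{cotangent}, with $n=\dim S$ and $m=\dim S-d$. We obtain an involutive subfield of $K(\cO)$ which contains the Toda hamiltonians and has transcendence degree at least $n-m=d$. The degree cannot exceed $d$, because $\cO$ is symplectic. Any transcendence basis $J_1,\ldots,J_d$ of this subfield has independent differentials on a dense open set, which proves (i). If $S_\xi^\circ$ is unipotent, then so is $P^\circ$, and Theorem \ref{reduction}(ii) gives (iii).

For (ii), let $X$ be the vector field of a Toda hamiltonian, and write $J_i=p/q$ with $p$ and $q$ coprime in a local ring of the smooth variety $\cO$. From $XJ_i=0$, we get $q\,Xp=p\,Xq$, so $q$ divides $Xq$. The flow of $X$ therefore preserves the polar divisor $\{q=0\}$ and its complement.\qed

\begin{example}{\em
The orbit considered in \cite{lau} is that of $\xi=\sum_{\ga\in\Delta}(e_\ga+f_\ga)$ in case (c). The Lie algebra of its stabilizer lies in the span of the root vectors and their multiples by powers of $u$ \cite[\S3.2]{lau}. The group $S_\xi^\circ$ is thus unipotent, and Theorem \ref{main}(iii) recovers Liouville integrability on the whole of this orbit.
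}\end{example}

\begin{example}{\em
Let $\theta$ be the highest root, and take $\xi=e_\theta+f_\theta$ in case (a). The form $(f_\theta,[-,-])$ on $\fb^+$ has rank $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number. Hence $d=(N+1)(h^\vee-1)$. In type $E_8$, this is a nongeneric orbit on which Theorem \ref{main} gives $29(N+1)$ commuting integrals, while $\cI_N$ supplies at most $8(N+1)$.
}\end{example}

\section{Slodowy slices}

Theorem \ref{reduction} is not specific to Toda systems, and we record one further consequence. Let $K=\mathbb{C}$, and let $e\in\fg$ be a nonzero nilpotent element in an $\mathfrak{sl}(2)$-triple $(e,h,f)$. The Slodowy slice $\mathcal{S}_e=e+\ker\ad f$ has a natural Poisson structure, whose generic symplectic leaves have codimension $s$. An involutive subalgebra of $\mathbb{C}[\mathcal{S}_e]$ therefore has transcendence degree at most $\frac12(\dim\mathcal{S}_e+s)$. Dinar \cite{dinar} attained this bound for certain families of nilpotent elements by the argument shift method.

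\begin{corollary}
For every $e$, the algebra $\mathbb{C}[\mathcal{S}_e]$ has an involutive subalgebra of transcendence degree $\frac12(\dim\mathcal{S}_e+s)$.
\end{corollary}

\proof By \cite{GG}, there is a unipotent subgroup $M$ of the adjoint group, of dimension $\frac12(\dim\fg-\dim\mathcal{S}_e)$, such that $\chi=(e,-)$ restricts to a character of its Lie algebra $\fm$ and
$$\mathbb{C}[\mathcal{S}_e]\cong\mathbb{C}[\chi+\fm^\perp]^M$$
as Poisson algebras. Apply Theorem \ref{reduction}(ii) with $\cR=\mathbb{C}[\fg^*]$, $S=P=M$, $\mu_x=x$, and $A=\mathbb{C}[\varphi_1,\ldots,\varphi_b]$. The resulting subalgebra has transcendence degree at least $b-\dim M=\frac12(\dim\mathcal{S}_e+s)$.\qed

\appendix

\section{Appendix}

We prove here the form of Abhyankar's inequality \cite{abhyankar} that is needed in Section 3. Let $B$ be a finitely generated $K$-algebra without zero divisors, and let $z\in B$ be a prime element. The localization $B_{(z)}$ is a discrete valuation ring, with fraction field $E=\Frac B$ and residue field $\overline{E}=\Frac(B/zB)$. For an intermediate field $K\subseteq F\subseteq E$, the {\em residue field of $F$ at $z$} is the image $\overline{F}$ of $F\cap B_{(z)}$ in $\overline{E}$.

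\begin{lemma}\label{residue}\
\begin{enumerate}
\item[{\rm(i)}] We have $\trdeg\overline{F}\geq\trdeg F-1$.
\item[{\rm(ii)}] If $z\in F$ and $F=\Frac(F\cap B)$, then $\overline{F}$ is the fraction field of the image of $F\cap B$ in $B/zB$.
\end{enumerate}
\end{lemma}

\proof (i) Suppose that $y_1,\ldots,y_r\in B_{(z)}$ satisfy a nonzero polynomial equation over $F$. Dividing by a coefficient of least valuation and reducing modulo $z$ gives a nonzero equation over $\overline{F}$ for their residues. Hence $\trdeg_{\overline{F}}\overline{E}\leq\trdeg_FE$. By Krull's principal ideal theorem, $\trdeg\overline{E}=\trdeg E-1$, and (i) follows by subtraction.

\medskip\noindent
(ii) A nonzero element of $\overline{F}$ is the residue of a fraction $p/q$, where $p,q\in F\cap B$ have the same valuation $k$. The elements $z^{-k}p$ and $z^{-k}q$ belong to $F\cap B$ and have nonzero images in $B/zB$. The quotient of these images is the given element.\qed

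\end{document}
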